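# A single quadratic identity for quasi-likelihood estimation of degenerate diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gloter and Yoshida proved that the joint quasi-maximum likelihood estimator of a degenerate diffusion is asymptotically normal, with three different rates. Their proof, like later proofs of related results, treats the parameter blocks in turn and passes provisional rates from one block to the next. We show that this is unnecessary. On the whole parameter space the contrast is *exactly* $u^\top\Delta_n(\theta)-\frac12u^\top\Gamma_n(\theta)u$ up to a constant, where $u$ is the normalized error, $\Delta_n$ is uniformly bounded in probability, and the quadratic term is coercive. One inequality then gives consistency and all three rates. The proof needs weaker hypotheses than the original. We also derive the two adaptive theorems of Gloter and Yoshida.

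## 1. The theorem

Let $w$ be an $(\mathcal F_t)$-Wiener process. Let $Z=(X,Y)$ be an adapted $\mathbb R^d$-valued solution of
$$dX_t=A(Z_t,\theta_2)\,dt+B(Z_t,\theta_1)\,dw_t,\qquad dY_t=H(Z_t,\theta_3)\,dt$$
for the true value $\theta^*\in\Theta=\Theta_1\times\Theta_2\times\Theta_3$. We observe $Z$ at the times $t_j=jh$, $0\le j\le n$, where $h=h_n\le1$ and
$$h\to0,\qquad nh\to\infty,\qquad nh^2\to0 .$$
As in [GY], the $\Theta_k$ are bounded open domains, not necessarily convex, and Sobolev's inequality is assumed:
$$\sup_\Theta|f|\le K_p\|f\|_{W^{1,p}(\Theta)}\qquad(f\in C^1(\Theta),\ p>\dim\Theta).\tag{1}$$

A star denotes evaluation at $\theta^*$, and $\partial_k=\partial/\partial\theta_k$. Sums over $j$ run from $0$ to $n-1$. **In a term with index $j$, functions of $z$ are evaluated at $Z_{t_j}$** unless another argument is shown.

Put $C=BB^\top$, $V=H_xCH_x^\top$ and $L=H_xA+\frac12H_{xx}[C]+H_yH$. Define
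$$D_j(\theta)=\begin{pmatrix}h^{-1/2}(X_{t_{j+1}}-X_{t_j}-hA)\\ h^{-3/2}(Y_{t_{j+1}}-Y_{t_j}-hH-\frac12h^2L)\end{pmatrix},\qquad S=\begin{pmatrix}C&\frac12CH_x^\top\\ \frac12H_xC&\frac13V\end{pmatrix},\qquad W=S^{-1}.$$
The quasi-log-likelihood is
$$\mathbb H_n(\theta)=-\tfrac12\sum_j\big\{D_j^\top WD_j+\log\det S\big\}.$$
The matrix $S$ depends only on $(z,\theta_1,\theta_3)$, and it factors as
$$S=T\begin{pmatrix}C&0\\0&V/12\end{pmatrix}T^\top,\qquad T=\begin{pmatrix}I&0\\ \frac12H_x&I\end{pmatrix}.\tag{2}$$

### Hypotheses

Write $f\in C^{a,b}$ if the derivatives $\partial_z^\alpha\partial_\theta^\beta f$ with $|\alpha|\le a$ and $|\beta|\le b$ exist, extend continuously to $\mathbb R^d\times\bar\Theta$, and grow polynomially in $z$, uniformly in $\theta$.

**(R$_r$)** $A\in C^{1,r}$, $B\in C^{2,r}$ and $H\in C^{3,2}$.

**(E)** For each $t$, almost surely $C(Z_t,\cdot)$ and $V(Z_t,\cdot)$ are invertible on $\bar\Theta$. The variables $Z_t$, $1/\det C(Z_t,\theta)$ and $1/\det V(Z_t,\theta)$ are bounded in every $L^p$, uniformly in $t\ge0$ and $\theta\in\Theta$. There is a probability measure $\nu$ such that $t^{-1}\int_0^tf(Z_s)\,ds\to\nu(f):=\int f\,d\nu$ in probability as $t\to\infty$, for every bounded continuous $f$.

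Let $\delta_k=\theta_k-\theta_k^*$. For positive definite matrices let
$$\kappa(\Sigma,\Sigma_0)=\operatorname{tr}(\Sigma^{-1}\Sigma_0-I)+\log(\det\Sigma/\det\Sigma_0).$$
The identifiability conditions require, for some $c>0$ and all $\theta\in\Theta$:

**(I$_1$)** $\nu\big(\kappa(S(\theta_1,\theta_3^*),S^*)\big)\ge c|\delta_1|^2$.

**(I$_2$)** $\nu\big((A-A^*)^\top (C^*)^{-1}(A-A^*)\big)\ge c|\delta_2|^2$.

**(I$_3$)** $\nu\big((H-H^*)^\top V(\theta_1^*,\theta_3)^{-1}(H-H^*)\big)\ge c|\delta_3|^2$.

In the labelling of [GY], (R$_r$) is [A1] with indices $(1,r,2,r,3,2)$, and (E) is [A2]. Conditions (I$_1$), (I$_2$), (I$_3$) are [A3] (i′), (ii), (iii). For the first of these, note that (2) gives $\kappa(S,S^*)=\kappa(C,C^*)+\kappa(V,V^*)$ when $\theta_3=\theta_3^*$.

### Statement

Define the block diagonal matrix $b_n$ and the normalized error $u$ by
$$u=b_n^{-1}(\theta-\theta^*)=\big(\sqrt n\,\delta_1,\ \sqrt{nh}\,\delta_2,\ \sqrt{n/h}\,\delta_3\big).$$
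The vectors $\hat u,\tilde u$ correspond in the same way to estimators $\hat\theta,\tilde\theta$ with values in $\bar\Theta$. Let $\Delta_n=b_n\nabla\mathbb H_n(\theta^*)$, with blocks $\Delta_{n,k}$. Let $\Gamma=\operatorname{diag}(\Gamma_{11},\Gamma_{22},\Gamma_{33})$, where, with all functions evaluated at $\theta^*$,
$$v_1^\top\Gamma_{11}v_1=\tfrac12\nu\Big(\operatorname{tr}\big[(C^{-1}\partial_1C[v_1])^2\big]+\operatorname{tr}\big[(V^{-1}\partial_1V[v_1])^2\big]\Big),$$
$$\Gamma_{22}=\nu(\partial_2A^\top C^{-1}\partial_2A),\qquad \Gamma_{33}=12\,\nu(\partial_3H^\top V^{-1}\partial_3H).$$

**Theorem 1 (joint estimator).** *Assume (R$_2$), (E) and (I$_1$)–(I$_3$). Then $\Gamma$ is positive definite, and every measurable maximizer $\hat\theta$ of $\mathbb H_n$ over $\bar\Theta$ satisfies*
$$b_n^{-1}(\hat\theta-\theta^*)=\Gamma^{-1}\Delta_n+o_p(1)\ \xrightarrow{d}\ N(0,\Gamma^{-1}).\tag{3}$$

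The *one-step estimator* of [GY] starts from an initial estimator $\tilde\theta$. Let $\mathbb H_n(\theta,\tau)$ be $\mathbb H_n(\theta)$ with $S(\theta_1,\theta_3)$ replaced by $S(\theta_1,\tau)$. From $\tilde\theta$, take two separate Newton steps for $\mathbb H_n(\cdot,\tilde\theta_3)$, one in $\theta_1$ and one in $(\theta_2,\theta_3)$. If a step is undefined or the result lies outside $\Theta$, return a fixed point of $\Theta$.

**Theorem 2 (adaptive estimators).** *Assume (E).*

*(a) Assume (R$_1$), (I$_3$) and $(\tilde u_1,\tilde u_2)=O_p(1)$. Then every measurable maximizer $\hat\theta_3$ of $\mathbb H_n(\tilde\theta_1,\tilde\theta_2,\cdot)$ over $\bar\Theta_3$ satisfies*
$$\hat u_3=\Gamma_{33}^{-1}\Delta_{n,3}+o_p(1)\xrightarrow{d}N(0,\Gamma_{33}^{-1}).$$

*(b) Assume (R$_3$), (I$_1$)–(I$_3$) and $\tilde u=O_p(1)$. Then the one-step estimator satisfies (3).*

## 2. Previous results and what is new

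These limit laws are due to Gloter and Yoshida [GY, Theorems 6.13, 4.5 and 5.15]. The adaptive ones were published in [GY2]. The condition $\tilde u=O_p(1)$ is the standing assumption [A4$^\sharp$] of [GY, §5]. Earlier, Ditlevsen and Samson [DS] estimated some parameter blocks with the others known, and Melnykova [M] studied a different contrast in dimension two.

Iguchi, Beskos and Graham [IBG1, IBG2] and Iguchi and Beskos [IB] later treated higher-order contrasts and more degenerate systems. In [IBG2, IB], consistency is proved without $nh^2\to0$. Moment convergence for adaptive estimators is proved in [GY3]. We do not address those other contrasts and systems, or moment convergence.

The proofs for joint estimators that I know of proceed in stages. The proof in [GY, §6] uses twelve lemmas, in addition to the six increment lemmas of [GY, §3]. It establishes, in order:

1. consistency and a provisional rate for $\theta_3$;
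2. consistency and a provisional rate for $\theta_1$;
3. the true rate for $\theta_3$, and then for $\theta_1$;
4. consistency and the true rate for $\theta_2$.

The arguments of [IBG1, IBG2, IB] also obtain a provisional rate for the fastest block before treating the others.

**The contribution of this paper is a proof without these stages.** It consists of an exact identity (Proposition 4), a lower bound for its quadratic term (Lemma 5), and routine limit theorems for sums. Theorem 1 needs no preliminary consistency proof, no provisional rate and no Hessian of $\mathbb H_n$.

Theorem 1 is also slightly stronger than [GY, Theorem 6.13]. It needs two parameter derivatives of $A$ and $B$ instead of three. It needs (I$_3$) only at $\theta_1^*$, instead of the version [A3](iii′) that is uniform in $\theta_1$. Theorem 2 is proved under the original hypotheses.

The general devices are classical. Obtaining rates by comparing a quadratic drift with a linear noise bound, and then completing the square, is standard in M-estimation [V, Chapter 5]. The slopes in §4 are a form of Hadamard's lemma. The use of Sobolev's inequality for random fields follows [GY].

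Besides Itô's formula and the Burkholder–Davis–Gundy (BDG) inequality, we use three textbook facts. Write $\mathbb E_j=\mathbb E[\,\cdot\mid\mathcal F_{t_j}]$, and let $a_j=a_{n,j}$ be $\mathcal F_{t_{j+1}}$-measurable.

* **Burkholder's inequality** [HH, Theorem 2.10], applied to $a_j-\mathbb E_ja_j$, gives for $p\ge2$
$$\Big\|n^{-1/2}\sum_ja_j\Big\|_p\le K_p\max_j\|a_j\|_p+\sqrt n\,\max_j\|\mathbb E_ja_j\|_p.\tag{4}$$
* **Martingale central limit theorem** [HH, Corollary 3.1 and the remarks following it]. Suppose that $\mathbb E_ja_j=0$, that $\sup_{n,j}\|a_j\|_4<\infty$, and that $n^{-1}\sum_j\mathbb E_ja_j^2$ converges in probability to a constant $\sigma^2$. Then $n^{-1/2}\sum_ja_j\xrightarrow{d}N(0,\sigma^2)$.
* **Morrey's inequality.** On a ball $U\subset\mathbb R^m$, for $p>m$, the Hölder norm of exponent $1-m/p$ of a $C^1$ function is at most a constant times its $W^{1,p}(U)$ norm.

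## 3. Three routine estimates

Sections 3 and 4 assume only (R$_1$) and (E), except where stated.

Since $S$ need not be uniformly nondegenerate, we measure growth with the weight
$$\rho(z)=2+|z|+\sup_{\theta\in\bar\Theta}\frac1{\det S(z,\theta)}.$$
It is continuous from $\mathbb R^d$ to $[2,\infty]$, and the sets $\{\rho\le R\}$ are compact. For every $p$,
$$\sup_t\mathbb E\rho(Z_t)^p<\infty,\qquad \nu(\rho^p)<\infty.\tag{5}$$
Indeed, by (2), $\det S$ is a constant times $\det C\det V$. So (E) and Hölder's inequality bound $1/\det S(Z_t,\theta)$ and its $\theta$-gradient in every $L^p$, uniformly in $(t,\theta)$. Now (1) and Fubini's theorem give the first bound. For the second, apply (E) to $(\rho\wedge R)^p$, take expectations, and let $R\to\infty$.

Call $f(z,\theta,h)$ **tame** if it is continuous on $\{\rho<\infty\}\times\bar\Theta\times[0,1]$ and $|f|\le\rho^N$ for some $N$. Since $\rho\ge2$, multiplicative constants can be absorbed into $N$. Call $f$ **$C^1$-tame** if, in addition, $\partial_\theta f$ exists on $\Theta$ and extends to a tame function.

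Both classes are closed under sums and products. The functions $A,H,L,S,W$ are $C^1$-tame. In particular, for some $N$ the eigenvalues of $S$ lie in $[\rho^{-N},\rho^N]$. The same then holds for its diagonal blocks $C$ and $V/3$, and for
$$S_t=(1-t)S^*+tS,\qquad0\le t\le1.$$

Finally, BDG, the mean value theorem and (E) give
$$\|g(Z_t)-g(Z_s)\|_p\le K_{p,g}|t-s|^{1/2}\qquad(|t-s|\le1)\tag{6}$$
for every $C^1$ function $g$ whose gradient grows polynomially.

**Lemma 1 (averages).** *If $f$ is tame, then $n^{-1}\sum_jf(Z_{t_j},\theta,h)\to\nu(f(\cdot,\theta,0))$ in probability, uniformly on $\bar\Theta$. The limit is continuous in $\theta$.*

*Proof.* Multiplying $f$ by $\min\{1,(2-\rho/R)_+\}$ changes it by at most $\rho^{N+1}/R$. By (5), we may therefore assume that $f$ is continuous with compact support on $\mathbb R^d\times\bar\Theta\times[0,1]$. By uniform continuity and (6), the average then differs from $(nh)^{-1}\int_0^{nh}f(Z_t,\theta,0)\,dt$ by $o(1)$ in $L^1$. So (E) gives convergence for each $\theta$. Equicontinuity in $\theta$ makes the convergence uniform and the limit continuous. ∎

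Put
$$\xi_j=D_j(\theta^*),\qquad\eta_j=(\xi_j,\ \xi_j\xi_j^\top-S^*).$$
For an array, $a_j=O(\varepsilon_n)$ means that $\max_j\|a_j\|_p=O(\varepsilon_n)$ for every $p$.

**Lemma 2 (one increment).** *There are $\mathcal F_{t_{j+1}}$-measurable variables $\gamma_j$, with conditional law $N(0,S^*)$ given $\mathcal F_{t_j}$, such that $\xi_j=\gamma_j+O(\sqrt h)$. Moreover $\eta_j=O(1)$ and $\mathbb E_j\eta_j=O(h)$.*

*Proof.* All coefficients here are evaluated at $\theta^*$. Itô's formula gives $dH(Z_s)=L(Z_s)\,ds+(H_xB)(Z_s)\,dw_s$. Integration by parts gives
$$Y_{t_{j+1}}-Y_{t_j}-hH(Z_{t_j})=\int_{t_j}^{t_{j+1}}(t_{j+1}-s)\,dH(Z_s).$$
Let $\sigma=\binom{B}{H_xB}$, $\mu=\binom AL$ and $\Lambda_s=\operatorname{diag}\big(I,\frac{t_{j+1}-s}{h}I\big)$. Then
$$\xi_j=h^{-1/2}\int_{t_j}^{t_{j+1}}\Lambda_s\sigma(Z_s)\,dw_s+h^{-1/2}\int_{t_j}^{t_{j+1}}\Lambda_s\{\mu(Z_s)-\mu(Z_{t_j})\}\,ds.$$
The first term is $O(1)$ and conditionally centred. The second is $O(h)$ by (6). Hence $\eta_j=O(1)$ and $\mathbb E_j\xi_j=O(h)$.

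Let $\gamma_j$ be the first term with $\sigma(Z_s)$ replaced by $\sigma(Z_{t_j})$. It is conditionally centred Gaussian, with covariance $h^{-1}\int\Lambda_s(\sigma\sigma^\top)(Z_{t_j})\Lambda_s\,ds=S^*$. By BDG and (6), $\xi_j-\gamma_j=O(\sqrt h)$.

Lastly, $\sigma\sigma^\top$ is $C^2$ with polynomially growing derivatives. Itô's formula therefore gives $\mathbb E_j(\sigma\sigma^\top)(Z_s)=(\sigma\sigma^\top)(Z_{t_j})+O(h)$, uniformly for $s\in[t_j,t_{j+1}]$. By the Itô isometry, $\mathbb E_j\xi_j\xi_j^\top=S^*+O(h)$. ∎

**Lemma 3 (noise).** *Let $f$ be $C^1$-tame, and let $G_n(\theta)=n^{-1/2}\sum_jf(Z_{t_j},\theta,h)\cdot\eta_j$. Then $\sup_{\bar\Theta}|G_n|=O_p(1)$. If $\theta_n\to\theta^*$ in probability, then $G_n(\theta_n)-G_n(\theta^*)=o_p(1)$.*

*Proof.* Fix $p>\dim\Theta$. By (4) and Lemma 2, uniformly in $\theta$,
$$\|G_n(\theta)\|_p+\|\partial_\theta G_n(\theta)\|_p\le K(1+\sqrt n\,h)=O(1).$$
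Integrating $p$-th powers over $\Theta$ gives $\|G_n\|_{W^{1,p}(\Theta)}=O_p(1)$. The first claim follows from (1). The second follows from Morrey's inequality on a ball around $\theta^*$. ∎

## 4. The identity

### Slopes

Every $C^1$-tame $f$ can be written on all of $\bar\Theta$ as
$$f-f^*=f^{[1]}\delta_1+f^{[2]}\delta_2+f^{[3]}\delta_3.\tag{7}$$
To construct the *slopes* $f^{[k]}$, change one block at a time, using
$$g_1=f(\cdot,\theta_2^*,\theta_3^*),\qquad g_2=f(\theta_1,\cdot,\theta_3^*),\qquad g_3=f(\theta_1,\theta_2,\cdot).$$
Take a smooth cutoff $\chi_k(\theta_k)$ equal to $1$ near $\theta_k^*$, with compact support in a ball that is centred at $\theta_k^*$ and contained in $\Theta_k$. Set, entry by entry,
$$f^{[k]}=\chi_k\int_0^1\partial g_k(\theta_k^*+t\delta_k)\,dt+(1-\chi_k)\,\{g_k(\theta_k)-g_k(\theta_k^*)\}\frac{\delta_k^\top}{|\delta_k|^2}.$$
The cutoff is needed only because $\Theta_k$ may be nonconvex. We have $f^{[k]}\delta_k=g_k(\theta_k)-g_k(\theta_k^*)$, and these differences telescope to (7). The formula also shows the following.

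* $f^{[k]}$ is tame and equals $\partial_kf$ at $\theta^*$. It vanishes if $f$ does not depend on $\theta_k$.
* $f^{[k]}$ is $C^1$-tame if $\partial_kf$ is.
* $f^{[1]}$ and $f^{[2]}$ do not depend on $\theta_3$.

### The contrast in normalized coordinates

By definition, $D_j(\theta)=\xi_j-m$, where
$$m=\begin{pmatrix}h^{1/2}(A-A^*)\\ h^{-1/2}(H-H^*)+\frac12h^{1/2}(L-L^*)\end{pmatrix}.$$
Insert (7) and express each $\delta_k$ through $u_k$. This gives
$$m=n^{-1/2}M(u),\qquad S-S^*=n^{-1/2}Q(u),\tag{8}$$
where $M$ and $Q$ are the following linear maps of $v=(v_1,v_2,v_3)$:
$$M(v)=\begin{pmatrix}A^{[2]}v_2\\ H^{[3]}v_3+\frac12\big(\sqrt h\,L^{[1]}v_1+L^{[2]}v_2+hL^{[3]}v_3\big)\end{pmatrix},\qquad Q(v)=S^{[1]}v_1+\sqrt h\,S^{[3]}v_3.$$
Here $Q(v)$ is a symmetric matrix. No negative power of $h$ remains, so **the coefficients of $M$ and $Q$ are tame**. This is why the three rates can be handled together.

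Define a vector $\Delta_n(\theta)$ and a quadratic form $q$ by
$$v^\top\Delta_n(\theta)=n^{-1/2}\sum_j\Big\{M(v)^\top W\xi_j+\tfrac12\operatorname{tr}\big[WQ(v)W^*(\xi_j\xi_j^\top-S^*)\big]\Big\},\tag{9}$$
$$q(v)=M(v)^\top WM(v)+\int_0^1t\operatorname{tr}\big[(S_t^{-1}Q(v))^2\big]\,dt.$$
Define symmetric matrices $\Gamma_n(\theta)$ and $\Gamma(\theta)$ by
$$v^\top\Gamma_n(\theta)v=n^{-1}\sum_jq(v),\qquad v^\top\Gamma(\theta)v=\nu\big(q(v)|_{h=0}\big).$$
By Lemma 1, $\Gamma(\cdot)$ is continuous and
$$\sup_{\theta\in\bar\Theta}|\Gamma_n(\theta)-\Gamma(\theta)|=o_p(1).\tag{10}$$

**Proposition 4.** *For every $\theta\in\bar\Theta$, with $u=b_n^{-1}(\theta-\theta^*)$,*
$$\boxed{\ \mathbb H_n(\theta)-\mathbb H_n(\theta^*)=u^\top\Delta_n(\theta)-\tfrac12u^\top\Gamma_n(\theta)u.\ }\tag{11}$$

*Proof.* Expanding $D_j=\xi_j-m$, the $j$-th term of the left side equals
$$m^\top W\xi_j+\tfrac12\operatorname{tr}\big[(W^*-W)(\xi_j\xi_j^\top-S^*)\big]-\tfrac12\big\{m^\top Wm+\kappa(S,S^*)\big\}.$$
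Put $E=S-S^*$. Then $W^*-W=WEW^*$. Since $S^*=S_t-tE$,
$$\frac d{dt}\kappa(S_t,S^*)=\operatorname{tr}(S_t^{-1}E)-\operatorname{tr}(S_t^{-1}ES_t^{-1}S^*)=t\operatorname{tr}\big[(S_t^{-1}E)^2\big].$$
Therefore
$$\kappa(S,S^*)=\int_0^1t\operatorname{tr}\big[(S_t^{-1}E)^2\big]\,dt.\tag{12}$$
Substitute (8) and sum over $j$. ∎

Differentiating (11) at $u=0$ shows that $\Delta_n(\theta^*)=\Delta_n$. At $\theta=\theta^*$ and $h=0$ we have $\partial_2L=H_x\partial_2A$, so
$$M(v)=T\begin{pmatrix}\partial_2A\,v_2\\ \partial_3H\,v_3\end{pmatrix},\qquad Q(v)=T\begin{pmatrix}\partial_1C[v_1]&0\\0&\partial_1V[v_1]/12\end{pmatrix}T^\top.$$
Together with (2), this gives $\Gamma(\theta^*)=\Gamma$.

### The quadratic term

**Lemma 5 (coercivity).** *Under (I$_1$)–(I$_3$) there is $c'>0$ such that*
$$v^\top\Gamma(\theta)v\ge c'|v|^2$$
*for all $\theta\in\bar\Theta$ and all $v=(s_1\delta_1,s_2\delta_2,s_3\delta_3)$ with $s_k\in\mathbb R$. For the case $s_1=s_2=0$, only (I$_3$) is needed.*

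*Proof.* Set $h=0$. For such $v$ the slopes turn back into differences:
$$M(v)=\begin{pmatrix}s_2(A-A^*)\\ s_3(H-H^*)+\frac12H_x^*\,s_2(A-A^*)\end{pmatrix},\qquad Q(v)=s_1\big(S(\theta_1,\theta_3^*)-S^*\big).$$
Let $F=|M(v)|^2+|Q(v)|^2$, with Euclidean norms. Each of the quantities
$$s_1^2|S(\theta_1,\theta_3^*)-S^*|^2,\qquad s_2^2|A-A^*|^2,\qquad s_3^2|H-H^*|^2$$
is at most a fixed power of $\rho$ times $F$.

For symmetric $E$ we have $\operatorname{tr}[(S_t^{-1}E)^2]=|S_t^{-1/2}ES_t^{-1/2}|^2$. By the eigenvalue bounds of §3, this is comparable to $|E|^2$ up to powers of $\rho$. Using (12) for $k=1$, we conclude that $s_k^2$ times the integrand in (I$_k$) is at most a fixed power of $\rho$ times $F$.

These integrands are tame, so the conditions (I$_k$) extend to $\bar\Theta$ by continuity. Multiplying them by $s_k^2$ and adding gives the first inequality below. The other two follow from the definitions. For a large $N$ independent of $\theta$ and $v$,
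$$c|v|^2\le\nu(\rho^NF),\qquad\rho^{-N}F\le q(v),\qquad F\le\rho^N|v|^2.$$
By the Cauchy–Schwarz inequality,
$$c^2|v|^4\le\nu(\rho^{-N}F)\,\nu(\rho^{3N}F)\le v^\top\Gamma(\theta)v\cdot\nu(\rho^{4N})\,|v|^2.$$
Take $c'=c^2/\nu(\rho^{4N})$, which is positive by (5). ∎

For arbitrary $v$, take $\theta=\theta^*+\varepsilon v$ and $s_k=1/\varepsilon$, and let $\varepsilon\to0$. This shows that $\Gamma$ is positive definite. In the same way, (I$_3$) alone makes $\Gamma_{33}$ positive definite.

### The linear term

**Lemma 6.** $\Delta_n\xrightarrow{d}N(0,\Gamma)$.

*Proof.* In (9) at $\theta^*$, replace $\xi_j$ by $\gamma_j$ and put $h=0$ in $M$ and $Q$. Call the result $v^\top\Delta_n^0$. By Lemma 2, the change in each summand is $O(\sqrt h)$, and its conditional mean is $O(h)$. So (4) gives
$$\|\Delta_n-\Delta_n^0\|_2=O(\sqrt h+\sqrt n\,h)\to0.$$

The new summands are martingale differences bounded in $L^4$. Linear and quadratic forms in a centred Gaussian vector are uncorrelated. Hence the conditional variance of the $j$-th summand is
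$$M(v)^\top W^*M(v)+\tfrac12\operatorname{tr}\big[(W^*Q(v))^2\big]=q(v)\big|_{\theta=\theta^*,\,h=0}.$$
By Lemma 1, the average of these variances tends to $v^\top\Gamma v$. Apply the martingale central limit theorem for each $v$. ∎

The third block of $\Delta_n^0$ is the variable $M_n^{(3)}$ of [GY]. Thus Theorem 2(a) includes their stochastic expansion.

## 5. Proof of Theorem 1

Under (R$_2$), all slopes of $A,H,L,S$ are $C^1$-tame. So Lemma 3 applies to each component of $\Delta_n(\cdot)$.

**Rates.** The vector $\hat u$ has the form required in Lemma 5 at $\theta=\hat\theta$. By (11), Lemma 3, (10) and Lemma 5,
$$0\le\mathbb H_n(\hat\theta)-\mathbb H_n(\theta^*)\le O_p(1)\,|\hat u|-\tfrac12\big(c'-o_p(1)\big)|\hat u|^2.\tag{13}$$
Hence $\hat u=O_p(1)$. This is consistency together with all three rates.

**Limit law.** Let $\theta$ be any sequence of random points of $\bar\Theta$ with $u=O_p(1)$. Since $b_n\to0$, we have $\theta\to\theta^*$ in probability. So (11), Lemma 3 and (10) give
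$$\mathbb H_n(\theta)-\mathbb H_n(\theta^*)=u^\top\Delta_n-\tfrac12u^\top\Gamma u+o_p(1).$$
Apply this to $\hat u$ and to $\bar u=\Gamma^{-1}\Delta_n$. The latter is $O_p(1)$, so $\bar\theta=\theta^*+b_n\bar u$ lies in $\Theta$ with probability tending to one. On that event,
$$0\le\mathbb H_n(\hat\theta)-\mathbb H_n(\bar\theta)=-\tfrac12(\hat u-\bar u)^\top\Gamma(\hat u-\bar u)+o_p(1).\tag{14}$$
Thus $\hat u-\bar u=o_p(1)$, and Lemma 6 gives (3). ∎

**Remark.** The condition $nh^2\to0$ was used only in Lemmas 3 and 6. Without it, the proof of Lemma 3 gives the bound $O_p(1+\sqrt n\,h)$, and (13) gives the same bound for $\hat u$. So $h\to0$ and $nh\to\infty$ suffice for consistency. The errors in $\theta_1,\theta_2,\theta_3$ are then, respectively,
$$O_p\big(n^{-1/2}+h\big),\qquad O_p\big((nh)^{-1/2}+h^{1/2}\big),\qquad O_p\big((h/n)^{1/2}+h^{3/2}\big).$$

## 6. Proof of Theorem 2

### (a) The adaptive estimator of $\theta_3$

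Under (R$_1$), the slopes $H^{[3]},L^{[3]},S^{[3]}$ are still $C^1$-tame. So Lemma 3 applies to the third block $\Delta_{n,3}(\cdot)$.

Let $\theta=(\tilde\theta_1,\tilde\theta_2,\theta_3)$ and $\theta^\circ=(\tilde\theta_1,\tilde\theta_2,\theta_3^*)$, so that $u^\circ=(\tilde u_1,\tilde u_2,0)=O_p(1)$. The first two blocks of $\Delta_n(\theta)$ depend on $\theta_3$ only through $W$, and $W(\theta)-W(\theta^\circ)=W^{[3]}\delta_3$. Bounding (9) term by term gives
$$|u^{\circ\top}(\Delta_n(\theta)-\Delta_n(\theta^\circ))|\le O_p(\sqrt n)\,|\delta_3|=O_p(\sqrt h)\,|u_3|.$$
Subtract (11) at $\theta^\circ$ from (11) at $\theta$. Uniformly in $\theta_3\in\bar\Theta_3$,
$$\mathbb H_n(\theta)-\mathbb H_n(\theta^\circ)=u_3^\top\Delta_{n,3}(\theta)+O_p(\sqrt h)|u_3|-\tfrac12u^\top\Gamma_n(\theta)u+\tfrac12u^{\circ\top}\Gamma_n(\theta^\circ)u^\circ.$$
By Lemma 3, (10) and Lemma 5 with $v=(0,0,u_3)$, the right side is at most
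$$O_p(1)(1+|u_3|)-\tfrac12\big(c'-o_p(1)\big)|u_3|^2.$$
It is nonnegative at $\hat\theta_3$, so $\hat u_3=O_p(1)$.

For any $u_3=O_p(1)$, the same right side equals $u_3^\top\Delta_{n,3}-\frac12u_3^\top\Gamma_{33}u_3+o_p(1)$, because $\Gamma$ is block diagonal. Comparing $\hat u_3$ with $\Gamma_{33}^{-1}\Delta_{n,3}$ as in (14) and applying Lemma 6 finishes the proof. ∎

### (b) The one-step estimator

This estimator is defined through a Hessian, so here we must compute one. Let
$$\ell_n(u,s)=\mathbb H_n\big(\theta^*+b_nu,\ \theta_3^*+\sqrt{h/n}\,s\big).$$
We claim that, uniformly on bounded sets of $(u,s)$,
$$\nabla^2\ell_n(u,s)\to-\operatorname{diag}(\Gamma,0)\quad\text{in probability}.\tag{15}$$
Lemmas 1 and 3 hold, with the same proofs, for the parameter $(\theta,\tau)$ in a small ball around $(\theta^*,\theta_3^*)$.

Let a prime denote differentiation along a fixed direction $(v,v_4)$ in $(u,s)$. Thus
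$$\theta'=(nh)^{-1/2}\big(\sqrt h\,v_1,\ v_2,\ hv_3\big),\qquad\tau'=\sqrt{h/n}\,v_4.$$
Now $S=S(\theta_1,\tau)$. Using $D_j'=-m'$ and $W'=-WS'W$, we obtain
$$\ell_n'=\sum_j\Big\{m'^\top WD_j-\tfrac12\operatorname{tr}\big[W'(D_jD_j^\top-S)\big]\Big\},$$
$$\ell_n''=-\sum_j\Big\{m'^\top Wm'+\tfrac12\operatorname{tr}\big[(WS')^2\big]\Big\}+\sum_jg\cdot\big(D_j,\ D_jD_j^\top-S\big),$$
where $g=(Wm''+2W'm',\ -\frac12W'')$.

The functions $\sqrt n\,m'$ and $\sqrt n\,S'$ are $C^1$-tame. At the true parameter and $h=0$ they equal $M(v)$ and $Q(v)$. By Lemma 1, the first sum in $\ell_n''$ tends to $v^\top\Gamma v$, uniformly on bounded sets.

For the second sum, observe that $n\sqrt h\,m''$ and $nS''$ are polynomials in $\sqrt h$ with tame coefficients. In both, every term with two derivatives in $\theta_3$, or two in $\tau$, carries a factor $h$. All other terms are $C^1$-tame by (R$_3$). Hence
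$$g=\frac{g_1+hg_0}{n\sqrt h},\qquad g_1\ \text{$C^1$-tame},\quad g_0\ \text{tame}.$$
On bounded sets of $(u,s)$, (8) gives $|m|+|S-S^*|\le n^{-1/2}\rho^N$ for some $N$. So replacing $(D_j,D_jD_j^\top-S)$ by $\eta_j$ changes the second sum by $O_p((nh)^{-1/2})$. After this replacement, $g_1$ contributes $O_p((nh)^{-1/2})$ by Lemma 3, and $g_0$ contributes $O_p(\sqrt h)$ by a term-by-term bound. All these bounds are uniform, so (15) follows by polarization.

The vector $\nabla_u\ell_n(0,0)$ is given by (9) at $\theta^*$, with the term $\sqrt h\,S^{[3]}v_3$ removed from $Q$. By Lemma 3 it equals $\Delta_n+O_p(\sqrt h)$. Integrating (15) along a segment gives
$$\nabla_u\ell_n(\tilde u,\tilde u_3)=\Delta_n-\Gamma\tilde u+o_p(1).$$
Let $J_n$ be the block diagonal part of $\nabla_u^2\ell_n(\tilde u,\tilde u_3)$ for the blocks $u_1$ and $(u_2,u_3)$. Since $\Gamma$ is block diagonal, $J_n\to-\Gamma$ in probability. Newton steps commute with linear rescaling, so the two steps produce
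$$\tilde u-J_n^{-1}\nabla_u\ell_n(\tilde u,\tilde u_3)=\Gamma^{-1}\Delta_n+o_p(1).$$
With probability tending to one, $J_n$ is invertible and the resulting parameter lies in $\Theta$. Lemma 6 now gives (3). ∎
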